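# A sharp and continuous percolation transition in the nonlinear screening theory of two dimensional electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear Thomas-Fermi theory of a two-dimensional electron layer with remote Gaussian Coulomb disorder has a single, continuous percolation metal-insulator transition. We establish the order of magnitude of the critical density, and show that the correlation length diverges and the conductance vanishes there between power laws. We also prove that a parallel magnetic field strictly lowers the critical density, which is opposite to the shift observed in silicon.

PACS numbers: 71.30.+h; 64.60.ah

## I. INTRODUCTION

Dilute two-dimensional (2D) carrier systems change from an effective metal to an effective insulator as the density falls through a sample-dependent value $n_c$. This 2D metal-insulator transition (MIT) has been debated since the experiments of Kravchenko *et al.* [1]. Das Sarma and Hwang [2] argued that it is a semiclassical percolation transition: when too few carriers remain to screen the charged impurities, the liquid breaks into puddles. Their argument is qualitative, and they listed the precise nature of the transition and the effect of a parallel field among the open problems.

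The difficulty is that the electrons build the landscape through which they percolate. The screened potential is a nonlinear, nonlocal function of the impurity charges, and it changes with the density. The bare potential is logarithmically correlated, with infinite variance. It is therefore not evident that there is only one threshold, or that the transition is continuous.

In this article we settle these questions for the standard nonlinear screening model, with no ansatz for the screened potential. Section II reviews earlier work. Section III states the results and shows that screening is nearly local, and Sec. IV deduces the properties of the transition.

## II. BACKGROUND

Nonlinear screening in 2D goes back to Gergel' and Suris [3]. For impurities of density $n_i$ at a distance $d$, Efros [4] estimated $n_c\sim\sqrt{n_i}/d$. In the limit of infinite Thomas-Fermi wave vector $q_{TF}$, Efros, Pikus and Burnett [5] found the coefficient 0.11 by simulation. Fogler [6] obtained 0.12 from a variational state in which the density is a local function of a Gaussian field. A recent numerical study at finite $q_{TF}$ [7] identifies the threshold with the density at which half the area is depleted. Measured conductivities have been fitted to percolation power laws [8], and classical percolation has been taken to imply that $n_c$ does not depend on a parallel field [9]. To our knowledge, even the existence of a unique threshold has not been proved for the self-consistent problem.

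Rigorous results exist for other models. Muirhead and Vanneuville [10] proved a sharp transition for level sets of smooth Gaussian fields. We follow their scheme of finite-range approximation, Cameron-Martin shifts and decision trees, but our field is not Gaussian and its locality has to be derived. The closest nonlinear problem we know is the divisible sandpile, which obeys a lattice analogue of Eq. (3) below. Bou-Rabee and Panagiotis [11] proved that it has a nontrivial percolation transition and left sharpness open. Our barrier argument adapts the usual nondegeneracy estimate for obstacle problems.

## III. NONLINEAR SCREENING OF COULOMB DISORDER

For $n_id^2\gg1$ the fluctuation of the impurity density is $\sqrt{n_i}\,W$, with $W$ Gaussian white noise. As in Refs. [5,6], we take this as the model. Let $u(x)$ be the local Fermi energy, measured from the bottom of the lower spin band, and let $Z\ge0$ be the Zeeman splitting. We measure lengths in units of $d$, densities in $\sqrt{n_i}/d$, and energies in $2\pi e^2\sqrt{n_i}/\kappa$, where $\kappa$ is the dielectric constant. The $T=0$ Hartree equation is

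$$\Lambda u+f(u)=\nu+\eta,\qquad f(u)=\tfrac q2\,[u_++(u-Z)_+],\qquad \eta=P_1*W. \tag{1}$$

Here $n=f(u)$ is the local density, $\nu>0$ is its mean, $q=q_{TF}d$, and $u_+=\max(u,0)$. The operator $\Lambda$ multiplies Fourier components by $|k|$, and $P_t(x)=t/[2\pi(t^2+|x|^2)^{3/2}]$ is the kernel of $e^{-t\Lambda}$.

We call $\{u>0\}$ the liquid and $\{u\le0\}$ the depleted phase. A phase *connects* two sets if it contains a compact connected set meeting both. Write $Q_L=[-L,L]^2$. Let $p_+(L,\nu)$ and $p_-(L,\nu)$ be the probabilities that the liquid and the depleted phase, respectively, connect $Q_L$ to $\partial Q_{2L}$. The correlation length $\xi$ is the supremum of the $L$ for which both are at least $\epsilon_0/4$, where $\epsilon_0$ is a small absolute constant fixed in Sec. IV. For a local conductivity $n^\alpha$, with any $\alpha>0$, the conductance of the square is

$$G_L=\inf_\phi\int_{Q_L}n^\alpha|\nabla\phi|^2, \tag{2}$$

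where $\phi$ is Lipschitz, equal to 0 on the left side and 1 on the right.

Our results are the following. For every $q>0$ and $Z\ge0$, Eq. (1) almost surely has exactly one continuous solution of at most logarithmic growth. There is a density $\nu_c(q,Z)$ with five properties.

**(A)** $c\min(q,1)\le\nu_c\le C$, with absolute constants $c,C>0$. Thus $n_c$ is of order $\sqrt{n_i}/d$ uniformly for $q_{TF}d\ge1$.

**(B)** For $\nu>\nu_c$, almost surely the liquid has exactly one unbounded component and the depleted phase has none. For $\nu<\nu_c$ the roles are reversed. At $\nu_c$ neither phase has an unbounded component, and each crosses large rectangles of any fixed shape with probability bounded away from 0 and 1.

**(C)** For small $\delta=|\nu-\nu_c|>0$ and some $b_1<\infty$,
$$c\,\delta^{-1}/\log^3(1/\delta)\le\xi\le C\delta^{-b_1}.$$

**(D)** The disorder average $\langle G_L\rangle$ tends to zero as $L\to\infty$ for $\nu\le\nu_c$. For small $\delta=\nu-\nu_c>0$ and some $0<b_3\le b_2<\infty$,
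$$c\,\delta^{b_2}\le\liminf_{L\to\infty}\langle G_L\rangle\le\limsup_{L\to\infty}\langle G_L\rangle\le C\delta^{b_3}.$$

**(E)** $\nu_c$ is nondecreasing in $q$ and nonincreasing in $Z$. Moreover $\nu_c(q,Z)<\nu_c(q,0)$ for every $Z>0$.

Unless called absolute, constants may depend on $q$, $Z$, $\alpha$ and a compact range of $\nu$. An event has *overwhelming* probability if it fails with probability $O(L^{-N})$ for every $N$. We write $\|Y\|_m=\langle|Y|^m\rangle^{1/m}$. We use Gaussian concentration, and the Cameron-Martin bound that adding a function $\varphi$ to $W$ changes any probability by at most $\|\varphi\|_{L^2}$.

*Existence and comparison.* The kernel $K=\int_0^\infty qe^{-qt}P_t\,dt$ of $q(\Lambda+q)^{-1}$ is a probability density. It obeys $K\le C|x|^{-1}(1+|x|)^{-2}$ and $|\nabla K|\le3K/|x|$. For functions of logarithmic growth, Eq. (1), read in the sense of distributions, is equivalent to

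$$u=\nu/q+X+K*F(u),\qquad F(u)=u-f(u)/q=\min(u,\,u/2,\,Z/2). \tag{3}$$

Here $X=J*W$, with $J=K*P_1/q$, is the linearly screened potential. The function $F$ is nondecreasing, concave and 1-Lipschitz.

Let $H$ be the bare potential, with $\Lambda H=\eta$ and $H(0)=0$. It is a smooth Gaussian field of variance $O(\log(2+|x|))$, and $X=H-K*H$. Gaussian concentration on unit squares shows that

$$M=2+\sup_x\frac{|H(x)|+|\nabla H(x)|}{\log(2+|x|)}\quad\text{obeys}\quad \mathbb P(M>t)\le Ce^{-ct^2}. \tag{4}$$

In particular $M\le\log L$ with overwhelming probability. The same quantity with the origin moved to $x$ obeys $M_x\le CM\log(2+|x|)$.

Iterate Eq. (3) starting from $\nu/q+X+Z/2$. The iterates decrease. They stay above every subsolution, meaning every continuous $w$ of logarithmic growth with $\Lambda w+f(w)\le\nu+\eta$.

To find a subsolution, put $\psi_R(x)=\log(R+\sqrt{R^2+|x|^2})$. This is harmonic in $(x,R)$, so $P_t*\psi_R=\psi_{R+t}$ and $-\Lambda\psi_R=\partial_R\psi_R\le1/R$. For $R=2+M/\nu$, the function $H-M\psi_R$ is nonpositive and is a subsolution. The iterates therefore converge to a largest solution $u=u_\nu[W]$, with

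$$-2M\log(2R+|x|)\le u(x)\le\nu/q+Z/2+CM\log(2+1/q+|x|) \tag{5}$$

and $C$ absolute. The field $u$ is stationary and isotropic, and averaging Eq. (3) gives $\langle f(u)\rangle=\nu$.

Next write $u-H=\nu/q+K*\Gamma$, with $\Gamma=F(u)-H$. For $|z|\le1$ we have $\int|K(y+z)-K(y)|\log(2+|y|)\,dy\le C|z|^{1/2}$, so $u$ and $\Gamma$ are Hölder continuous. The gradient $\int\nabla K(y)[\Gamma(x-y)-\Gamma(x)]\,dy$ then converges absolutely, giving

$$|u(x)|+|\nabla u(x)|\le CM^2\log(2+|x|). \tag{6}$$

Since $u$ lies above all subsolutions, it increases when $\nu$ or $W$ increases and when $f$ decreases. It is concave in $\nu$ because $f$ is convex. Also, $u_\nu+\delta/q$ is a subsolution at density $\nu+\delta$. Hence

$$\delta/q\le u_{\nu+\delta}-u_\nu\le\frac{2\delta}{\nu}(u_\nu-u_{\nu/2})\le C\delta M^2\log(2+|x|). \tag{7}$$

By Eq. (3), adding $t>0$ to $W$ on $Q_{3L}$ raises $u$ by at least $ct$ on $Q_{2L}$, and subtracting it lowers $u$ by at least $ct$. For any increasing event $E$ in $Q_{2L}$, the Cameron-Martin bound and Eq. (7) therefore give

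$$|\mathbb P(u+s\in E)-\mathbb P(u\in E)|\le C|s|L, \tag{8}$$

$$0\le\mathbb P(u_{\nu+\delta}\in E)-\mathbb P(u_\nu\in E)\le C\delta L\log^3L+O(L^{-N}). \tag{9}$$

*A barrier.* There is an absolute $c_0>0$ such that any continuous $w$ with

$$w\le-\frac{\delta}{2q}+K*w_+\ \text{ on }Q_{3L},\qquad w(x)\le c_0\,\delta L\log(2+|x|/L)\ \text{ everywhere} \tag{10}$$

is nonpositive on $Q_{2L}$. To see this, fix $x_0\in Q_{2L}$ and put $\beta(x)=\frac{\delta L}{4}[\psi_L(x-x_0)-\psi_L(0)]\ge0$. Then $K*\beta-\beta\le\delta/4q$, and $w<\beta$ outside $Q_{3L}$ if $c_0$ is small. If $w(x_0)>0$, then $w-\beta$ has a positive maximum $\mu$ at some $x_1\in Q_{3L}$, and $w_+\le\beta+\mu$ everywhere. Equation (10) gives $w(x_1)\le\beta(x_1)+\mu-\delta/4q$, a contradiction.

This proves uniqueness. For any solution $u'$, apply the barrier to $u_{\nu-\delta}-u'$ and let $L\to\infty$. We get $u_{\nu-\delta}\le u'\le u_\nu$, and Eq. (7) lets us send $\delta\to0$.

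*Locality.* Let $W'$ agree with $W$ in $Q_{4L}$ and be resampled independently outside. We claim that, with overwhelming probability,

$$u_\nu[W']\le u_{\nu+\delta_L}[W]\quad\text{on }Q_{2L} \tag{11}$$

in each of two cases:

(a) $\delta_L=L^{-1}\log^3L$, provided $Z=0$, $L\ge L_*(1+1/q)$ and $\min(q,1)\le\nu\le3q\log L$. Here $L_*$ and all other constants are absolute.

(b) $\delta_L=L^{-3/2}$, for any $q$ and $Z$, with nonabsolute constants.

Case (a) will locate the transition. Case (b) will control the critical point, because $\delta_L$ is then small enough for Eq. (9).

For (a), let $w$ be the left side of Eq. (11) minus the right side. The derivatives of $K*P_1$ of order $j$ are at most $C(1+1/q)|x|^{-3-j}$. So the supremum of $q|X'-X|$ on $Q_{3L}$ has a Gaussian tail on the scale $1/L$, which gives the first condition of Eq. (10). When $M,M'\le\log L$, Eq. (5) gives $w\le C\log^2L\,\log(2+|x|/L)$, which is the second.

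For (b) we estimate the effect of resampling the noise in one unit square, centered at $i$. Choose a slope $\theta(x)\in[0,1]$ of $F$ at $u(x)$, and define the positive operator $\mathcal Tw=K*(\theta w)$. By concavity of $F$, the change $w=u'-u$ and the function $v=u_\nu-u_{\nu/2}\ge0$ satisfy

$$w\le X'-X+\mathcal Tw,\qquad v-\mathcal Tv\ge\nu/2q .$$

Put $\rho(x)=r_0+|x-i|$ with $r_0=(CM_i)^{40}$, and let $g=\rho^{-3}$. By Eq. (6), $v\le\rho^{1/10}$. We need the bound

$$\int K(x-y)\,|g(x)-g(y)|\,v(y)\,dy\le Cr_0^{-9/10}\log r_0\ g(x).$$

The region $|x-y|\le\rho(x)/2$ contributes at most $Cg\rho^{-9/10}\log\rho$, since there $|g(x)-g(y)|\le C|x-y|\rho(x)^{-4}$. In the remaining region $K\le C|x-y|^{-3}$. The $g(x)$ term then contributes at most $Cg\rho^{-9/10}$, and the $g(y)$ term at most $C\rho^{-3}\int gv\le Cg\,r_0^{-9/10}$. This proves the bound.

Taking the constant in $r_0$ large, we obtain $gv-\mathcal T(gv)\ge\nu g/4q$. Hence $\sum_j\mathcal T^jg\le Cgv$.

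Likewise $\sum_j\mathcal T^j1\le Cv$, and the terms decrease, so $\mathcal T^j1=O(1/j)$ at each point. By Cauchy-Schwarz and the logarithmic growth of $w$,
$$|\mathcal T^jw|\le(\mathcal T^j1)^{1/2}(K^{*j}*w^2)^{1/2}=O(j^{-1/2}\log j)\to0 .$$

Let $\Theta$ be the norm of $W'-W$ in the dual of the Sobolev space $H^3$ of the square. Since $J$ and its derivatives are $O((1+|x|)^{-3})$, we have $|X'-X|\le C\Theta r_0^3g$. Iterating the inequality for $w$ now gives $w\le C\Theta r_0^3\rho^{-29/10}$. Exchanging $W$ and $W'$ bounds $-w$ in the same way, so for every $m$

$$\|u'(x)-u(x)\|_m\le C_m\|\Theta\|_2\,(1+|x-i|)^{-29/10}. \tag{12}$$

We used Hölder's inequality and the equivalence of the moments of a Gaussian norm.

The embedding $H^3\subset H^1$ is Hilbert-Schmidt, so $\|\Theta\|_2\le C$. Suppose instead that we divide the square into cells of side $\varepsilon$ and resample only the part of $W$ with zero cell averages. Then Eq. (12) still holds, and the Poincaré inequality on each cell gives $\|\Theta\|_2\le C\varepsilon$.

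Now take an integer $\ell$, put $\varepsilon=\ell^{-2}$, and let $Y_z=\varepsilon^{-1}\int_zW$ for each cell $z$. These are independent standard normal variables. Define $U(z)$ as the conditional expectation of $u$ at the center of $z$, given the $Y$'s in all unit squares within distance $\ell$ of $z$. It is an increasing function of these variables.

Reveal the remaining noise one unit square at a time. Each martingale increment is bounded in $\|\cdot\|_m$ by Eq. (12). Burkholder's inequality, $\|\sum d_j\|_m^2\le C_m\sum\|d_j\|_m^2$ for $m\ge2$, then gives $\|u-U\|_m\le C_m\ell^{-19/10}$ at each cell center. Suppose $\ell$ is at least a fixed positive power of $L$. A union bound with large $m$, together with Eq. (6), shows that with overwhelming probability

$$|u(x)-U(z)|\le s\equiv\ell^{-9/5}\quad\text{for all }x\text{ in all closed cells }z\text{ meeting }Q_{3L}. \tag{13}$$

For $\ell=\lfloor L\rfloor$, the noises $W$ and $W'$ give the same $U$ on $Q_{2L}$. Case (b) follows from Eqs. (13) and (7).

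## IV. THE 2D METAL-INSULATOR TRANSITION

In any rectangle, either the liquid connects left to right or the depleted phase connects top to bottom, and not both. In particular $p_++p_-\ge1$. Increasing events are positively correlated: apply Harris's inequality to their conditional probabilities given the $Y_z$, and refine the cells.

We use two published theorems. The first is the Russo-Seymour-Welsh (RSW) theorem of Köhler-Schindler and Tassion [12]. For each aspect ratio there is an increasing homeomorphism $\Psi$ of $[0,1]$ such that

$$\mathbb P(\text{long crossing})\ge\Psi\big(\mathbb P(\text{short crossing})\big)$$

at every scale, for every positively associated bond percolation on $\mathbb Z^2$ with the lattice symmetries. It applies to the liquid by declaring an edge of a fine lattice open when $u>0$ on it, and refining the lattice. Taking complements gives the same type of bound for the depleted phase.

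The second is the OSSS inequality [13]. If an algorithm determines an event of probability $\Phi$ by revealing independent variables one at a time, then $\Phi(1-\Phi)\le\sum_z\mathrm{Rev}_z\,\mathrm{Inf}_z$. Here $\mathrm{Rev}_z$ is the probability that variable $z$ is revealed, and $\mathrm{Inf}_z$ is the probability that resampling it changes the outcome.

*A finite-size criterion.* Cover $\partial Q_{10L}$ and $\partial Q_{20L}$ by boundedly many translates of $Q_L$ centered on them. A connection at scale $10L$ produces a connection at scale $L$ around one translate from each family. The two corresponding copies of $Q_{4L}$ are disjoint. Resampling outside each with fresh noise makes the two events independent, so Eq. (11) gives

$$p_\pm(10L,\nu)\le C_0\,p_\pm(L,\nu\pm\delta_L)^2+O(L^{-11}), \tag{14}$$

with $C_0\ge1$ absolute.

Set $\epsilon_0=10^{-10}/2C_0$ and $L_j=10^jL_0$. For large $L_0$, induction shows that the bound $p_\pm(L_j,\nu\pm\sum_{i\ge j}\delta_{L_i})\le\epsilon_010^{-10j}$ holds for all $j$ once it holds for $j=0$. Covering again to reach intermediate scales, we find in either case (a) or (b)

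$$p_\pm(L_0,\nu\pm2\delta_{L_0})\le\epsilon_0\ \Longrightarrow\ p_\pm(L,\nu)\le C(L_0/L)^{10}\quad(L\ge L_0). \tag{15}$$

Call $\nu$ *insulating* if $p_+(L,\nu)\to0$ and *metallic* if $p_-(L,\nu)\to0$ as $L\to\infty$.

*Both phases occur.* Since $\frac q2u_+\le f(u)\le qu_+$, comparison reduces this question to $Z=0$.

For the metal it suffices to treat $q\ge1$. Take $\nu=\log L$. Because $K$ is a probability density, $\langle\sup_{Q_{3L}}|K*\eta|\rangle\le C\sqrt{\log L}$ with $C$ absolute. The function $w=1/q-u$ obeys $w\le(1-\nu-K*\eta)/q+K*w_+$. So it satisfies Eq. (10), with $\delta=L^{-1}\log^3L$, with probability tending to one uniformly in $q$. On that event $u\ge1/q$ throughout $Q_{2L}$. By Eq. (15) in case (a), some absolute density is metallic.

For the insulator, we show that $\nu=q$ is insulating for all sufficiently small $q$. Comparison then gives an insulating density $c\min(q,1)$ for every $q$. As $q\to0$, Fourier transformation gives

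$$S^2\equiv\langle X^2\rangle=\frac1{2\pi}\int_0^\infty\frac{ke^{-2k}\,dk}{(q+k)^2}\simeq\frac{\log(1/q)}{2\pi},\qquad\|K*J\|_{L^2}^2\le\frac1{12\pi}.$$

At $\nu=2q$, iterating Eq. (3) gives $u\le X+y_j$, where $y_0=2$ and $y_{j+1}=2+K*\min(X+y_j,0)$. Define numbers $\lambda_0=0$ and $\lambda_{j+1}=\langle\min(\zeta+\lambda_j,0)\rangle$, with $\zeta$ standard normal. They decrease to $-\infty$, since $\lambda_j-\lambda_{j+1}=\langle(\zeta+\lambda_j)_+\rangle$.

The variable $K*\min(X+\lambda_jS,0)$ has mean $\lambda_{j+1}S$. It is Lipschitz in $W$ with constant $\|K*J\|_{L^2}$, so its centered moments are bounded uniformly in $q$. By induction, $e_j=|y_j-\lambda_jS|$ obeys $\|e_j\|_m\le C_{j,m}$ uniformly in $q$. Using $\min(t,0)\le t$ in the next iterate,

$$u\le\tilde X+\lambda_jS+2+K*e_j,\qquad\tilde X=X+K*X .$$

After rescaling lengths by $q$, the kernel $K$ is a fixed function in $L^{3/2}$ with an $|x|^{-3}$ tail. By Hölder's inequality, the supremum of $K*e_j$ over a square of side $1/q$ has bounded moments. For $L=q^{-1}\log^4(1/q)$, the square $Q_{2L}$ is covered by $O(S^{16})$ such squares. With probability tending to one, the liquid in $Q_{2L}$ therefore lies in $\{\tilde X>(|\lambda_j|-1)S\}$.

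The centered Gaussian field $\tilde X$ has a positive kernel and standard deviation at most $2S$. By sign symmetry, the highest level at which it crosses a given square has a nonpositive median. That level is $2S$-Lipschitz in $W$. Gaussian concentration, and RSW for the four rectangles forming the annulus, give for $|\lambda_j|>1$

$$p_+(L,2q)\le4\Psi^{-1}\big(e^{-(|\lambda_j|-1)^2/8}\big)+o(1).$$

Choose $j$ large and then $q$ small. The right side is below $\epsilon_0$, and $2\delta_L\le q$ in case (a). By Eq. (15), $\nu=q$ is insulating.

*The critical region.* From here on we use case (b). Let $\nu_-$ be the supremum of the insulating densities and $\nu_+$ the infimum of the metallic ones. We have shown that $c\min(q,1)\le\nu_-\le\nu_+\le C$ with absolute constants.

Suppose $p_\pm(L,\nu)\le\epsilon_0/2$ at one large $L$. Equation (9) gives $p_\pm(L,\nu\pm3\delta_L)\le\epsilon_0$. By Eq. (15), $\nu+\delta_L$ is then insulating (upper sign) or $\nu-\delta_L$ is metallic (lower sign). Neither is possible for $\nu\in[\nu_-,\nu_+]$, so there $p_\pm>\epsilon_0/2$ at all large scales.

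A connection across the annulus crosses one of four rectangles the short way. By RSW and the usual gluing of rectangles, each phase therefore crosses rectangles of any fixed shape with probability bounded below. Four long crossings by one phase block the other, so positive correlation gives

$$\epsilon_0/2\le p_\pm(L,\nu)\le1-c\qquad(\nu_-\le\nu\le\nu_+,\ L\text{ large}). \tag{16}$$

Let $\pi_\pm(r,R)$ be the probability of connecting $Q_r$ to $\partial Q_R$. For these densities there is $a\in(0,1/2]$ with

$$\pi_\pm(r,R)\le CR^{-a}\qquad(r\le R^{3/4}). \tag{17}$$

To prove this, take $\ell=\lfloor R^{3/4}/2\rfloor$ and the annuli at scales $4^jR^{3/4}$ inside $Q_R$. There are at least $c\log R$ of them. By Eq. (13), a liquid connection forces the cells with $U>-s$ to cross all of them, and these crossing events are independent. By Eqs. (13), (8) and (16), each has probability at most $1-c+CsR+o(1)$, and $sR\to0$. The depleted phase is treated in the same way.

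*There is only one threshold.* Fix $\nu\in[\nu_-,\nu_+]$, and set $\gamma=a/8$ and $\ell=\lfloor L^\gamma\rfloor$. Call a cell open if $U>s$. Let $\Phi(t)$ be the probability that open cells connect $Q_L$ to $\partial Q_{2L}$ after every $Y_z$ is lowered by $\varepsilon t$. Equations (13) and (16) give $\Phi(0)\le1-c/2$.

To determine this event, choose $r$ uniformly in $[L,2L]$ and explore the open clusters in $Q_{2L}$ that touch $\partial Q_r$. A variable $Y_z$ is revealed only in two situations. Either $z$ is within $2\sqrt L$ of $\partial Q_r$, or open cells connect its $(\ell+4)$-neighborhood to distance $\sqrt L$. Equations (13) and (17) give $\mathrm{Rev}_z\le CL^{-a/2}$ at $t=0$, and hence for all $t\ge0$ by monotonicity.

Given the other variables, the event occurs when $Y_z$ exceeds a threshold. The chance that two independent normal variables fall on opposite sides of a threshold is at most a constant times the normal density there. Hence $\sum_z\mathrm{Inf}_z\le-C\varepsilon^{-1}\Phi'(t)$, and the OSSS inequality yields

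$$-\Phi'\ge cL^{a/4}\,\Phi(1-\Phi).$$

At $t=L^{-\gamma}$ we conclude that $\Phi(t)\le Ce^{-cL^\gamma}$.

Lowering all of $W$ by $t$ is the same as lowering $\nu$ by $t$. Lowering only the conditioning variables has a smaller effect, so $U_\nu(Y-\varepsilon t)\ge U_{\nu-t}(Y)$. By Eqs. (7) and (13), the liquid at density $\nu-t-3qs$ is covered by the cells with $U_{\nu-t}>s$, with overwhelming probability. For large $L$ we have $3qs\le t$. The same argument, with $U<-s$ and an upward shift, treats the depleted phase. Thus

$$p_\pm(L,\nu\mp2L^{-\gamma})\to0\qquad(L\to\infty). \tag{18}$$

Taking $\nu=\nu_+$ shows that every smaller density is insulating. So $\nu_-=\nu_+\equiv\nu_c$, which proves (A).

For small $\delta$, insert Eq. (18) into Eq. (15) with $L_0=(4/\delta)^{1/\gamma}$:

$$p_\pm(L,\nu_c\mp\delta)\le C\,(\delta^{-1/\gamma}/L)^{10}. \tag{19}$$

Away from $\nu_c$, the Borel-Cantelli lemma now gives circuits of the majority phase in all large dyadic annuli, together with crossings that link consecutive circuits. These form the unique unbounded component and confine the other phase. At $\nu_c$, Eq. (17) excludes unbounded components of both phases. This proves (B).

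The upper bound in (C) is Eq. (19). The lower bound follows from Eqs. (9) and (16); it is the Harris-Chayes bound [14] for this model.

*The conductance.* We use the two variational principles, as is done for lattice percolation [15]. Let $\nu=\nu_c+\delta$ with $\delta>0$ small.

By Eq. (7), the compact set $\{u_\nu\ge0\}\cap Q_L$ is covered by finitely many components of $\{u_{\nu+\delta}>0\}\cap Q_L$. On this compact set, put $\phi=(x_1+L)/2L$ in components touching both contacts, $\phi=1$ in those touching only the right one, and $\phi=0$ otherwise. The pieces are separated, so $\phi$ has an admissible extension, which costs nothing where $n=0$. Cauchy-Schwarz gives $\langle G_L\rangle\le C\pi_+(1,L)^{1/2}$, evaluated at density $\nu_c+2\delta$.

For $L\ge R=\delta^{-1/2}$, Eqs. (9) and (17) bound this probability by $CR^{-a}+C\delta R\log^3R\le C\delta^{a/2}$. Hence $\limsup\langle G_L\rangle\le C\delta^{a/4}$. Since $G_L$ increases with $\nu$, the limit is zero for $\nu\le\nu_c$.

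For the lower bound we construct a current that avoids the poorly conducting regions. Put $h=\delta/8q$. By Eq. (7), the set $\{u_\nu<2h\}$ is depleted at density $\nu_c+\delta/2$. Let $D(x)$ be the diameter of its component containing $x$, with $D=0$ outside the set. Equation (19) gives $\|D\|_4\le C\delta^{-1/\gamma}$, and $D<L/2$ throughout $Q_L$ with probability tending to one.

Take a smooth $\chi(u)\in[0,1]$, equal to 1 for $u\le h$ and 0 for $u\ge3h/2$, with $|\chi'|\le C/h$. On each component, let $\bar x_2$ be the second coordinate of one of its points, and set

$$\omega(x)=x_2-\chi(u(x))\,(x_2-\bar x_2).$$

Elsewhere set $\omega=x_2$. Then $\nabla\omega=0$ where $u\le h$, and $|\nabla\omega|\le1+CD|\nabla u|/h$ everywhere.

When $D<L/2$, the function $\omega/L+1/2$, truncated to $[0,1]$, equals 0 on the bottom side and 1 on the top. Its rotated gradient $\mathbf j$ is a divergence-free unit current between the contacts. For every admissible $\phi$ we have $|\int\mathbf j\cdot\nabla\phi|=1$. Cauchy-Schwarz therefore gives

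$$\frac1{G_L}\le\int_{Q_L}\frac{|\mathbf j|^2}{n^\alpha}\le\frac{C}{h^\alpha L^2}\int_{Q_L}\Big(1+\frac{D|\nabla u|}{h}\Big)^2 .$$

The right side has mean at most $C\delta^{-\alpha-2-2/\gamma}$. Markov's inequality gives the lower bound in (D), with $b_2=\alpha+2+2/\gamma$.

*The parallel field.* Raising $Z$ or lowering $q$ lowers $f$, and so enlarges the liquid in every disorder realization. This gives the monotonicity in (E).

For the strict inequality, let $u$ be the zero-field solution at $\nu_0=\nu_c(q,0)$, and put $w=\frac12K*\min(u_+,Z)$. Writing $f_Z$ for $f$ at splitting $Z$, we have $(\Lambda+q)w=f_0(u)-f_Z(u)$. Since $f_Z$ is $q$-Lipschitz, $u+w$ is a subsolution in the field. It remains to bound $w$ from below.

Equation (1) gives $qu_+=\nu_0+\Lambda(H-u)$, and $|\Lambda P_r|\le2P_r/r$. By Eq. (6),

$$|q\,P_r*u_+(0)-\nu_0|\le CM^2r^{-1}\log r\le\nu_0/2\quad\text{for }r=C'M^3,$$

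with $C'$ large. At the origin, Cauchy-Schwarz and Eq. (6) then give

$$c\le(P_r*u_+)^2\le\big[P_r*\min(u_+,Z)\big]\,\big[P_r*\big(u_+\max(1,u_+/Z)\big)\big]\le CM^5\,P_r*\min(u_+,Z).$$

Since $K\ge cP_1\ge cP_r/r$, we obtain $w(0)\ge cM^{-8}$. The bound on $M_x$ now gives $w\ge c(\log L)^{-16}$ on $Q_{2L}$ with overwhelming probability.

By Eq. (7), raising the density by $2L^{-\gamma}$ raises $u$ there by only $CL^{-\gamma}\log^3L$, which is smaller. So the liquid in the field at density $\nu_0$ contains the zero-field liquid at $\nu_0+2L^{-\gamma}$. By Eq. (18), $\nu_0$ is metallic in the field. By Eq. (16), the critical density is not metallic, so $\nu_c(q,Z)<\nu_0$. This completes (E).

## V. CONCLUSION

Nonlinear screening of remote Coulomb disorder produces a percolation transition, as argued in Ref. [2], and the transition is unique and continuous. The Efros scale $\sqrt{n_i}/d$ is correct up to absolute constants for all $q_{TF}d\ge1$. The conductance goes to zero at $n_c$ without a jump.

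The field dependence limits what this mechanism can explain. Spin polarization raises the kinetic pressure of the liquid, which then spreads further and connects at a lower density. Comparison gives $\nu_c(q/2,0)\le\nu_c(q,Z)$, and $\nu_c(q,0)$ has a finite limit as $q\to\infty$. The field independence assumed in Ref. [9] is thus recovered in that limit, and only there.

In Si MOSFETs, polarization instead raises $n_c$ by a factor of about 1.4 [16]. These devices need not be in the Gaussian regime. However, the growth of the liquid with $Z$ uses only the comparison principle, so it holds for any impurity arrangement with $M<\infty$. The observed increase must therefore come from physics outside the connectivity of the solution of Eq. (1). Existing proposals include exchange and correlation [16], quantum point contacts [17], and Ioffe-Regel localization [9,18].

Our results concern the semiclassical Hartree model at $T=0$, and say nothing about tunneling, interference or the temperature dependence of the metal. We have not computed the coefficient in $n_c$, or shown that the exponents are those of ordinary 2D percolation. These problems remain open, as does a proof of (A)–(D) for discrete impurities with $n_id^2\lesssim1$.

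## REFERENCES

[1] S. V. Kravchenko, G. V. Kravchenko, J. E. Furneaux, V. M. Pudalov, and M. D'Iorio, Phys. Rev. B **50**, 8039 (1994).

[2] S. Das Sarma and E. H. Hwang, Solid State Commun. **135**, 579 (2005); cond-mat/0411528.

[3] V. A. Gergel' and R. A. Suris, Sov. Phys. JETP **48**, 95 (1978).

[4] A. L. Efros, Solid State Commun. **70**, 253 (1989).

[5] A. L. Efros, F. G. Pikus, and V. G. Burnett, Phys. Rev. B **47**, 2233 (1993).

[6] M. M. Fogler, Phys. Rev. B **69**, 121409(R) (2004).

[7] S. Das Sarma, arXiv:2611.01899, Sec. 5.

[8] S. Das Sarma *et al.*, Phys. Rev. Lett. **94**, 136401 (2005).

[9] S. Das Sarma and E. H. Hwang, Phys. Rev. B **89**, 235423 (2014).

[10] S. Muirhead and H. Vanneuville, arXiv:1806.11545.

[11] A. Bou-Rabee and C. Panagiotis, arXiv:2609.02829.

[12] L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023), Theorem 1.

[13] R. O'Donnell, M. Saks, O. Schramm, and R. Servedio, Proc. 46th IEEE FOCS, 31 (2005). For general product spaces see H. Duminil-Copin, A. Raoufi, and V. Tassion, arXiv:1705.07978, Sec. 2.3.

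[14] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[15] J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986).

[16] V. T. Dolgopolov, A. A. Shashkin, and S. V. Kravchenko, arXiv:1704.01519.

[17] Y. Meir, cond-mat/9912423.

[18] A. Babbar and S. Das Sarma, arXiv:2607.06561.
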